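\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}}
\newcommand{\Int}{\underline{\mathrm{Int}}}
\newcommand{\TORS}{\mathrm{TORS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\lien}{\mathrm{lien}}

\title{Twisted torsors and cohomology with values\\ in a sheaf of crossed groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

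\begin{document}
\maketitle

\section*{Introduction}

Debremaeker \cite{Deb} attaches to a sheaf of crossed groups $\Phi=(A,\Pi)$ on a site the set $H^2(\Phi)$ of classes of $(A,\Pi)$-gerbes, thereby combining the coefficients of Dedecker \cite{Ded} with the gerbes of Giraud \cite{Gir}. His main theorem has two parts.

\begin{enumerate}
\item[(1)] $H^2$ is a functor. Given $u\colon\Phi\to\Phi'$, every $\Phi$-gerbe $G$ has a $u$-morphism to a $\Phi'$-gerbe $G'$, and $G'$ is unique up to equivalence \cite[\S\S3.3, 4.1]{Deb}.
\item[(2)] A short exact sequence of coefficients gives a natural exact cohomology sequence ending with three terms $H^2$ \cite[\S4.2]{Deb}.
\end{enumerate}

We give a short proof of both parts, for any site and any coefficients.

The difficulty lies in (1). In \cite{Deb} one splits $G$, enlarges its sets of arrows, and defines a composition law on representatives. One proves that this law is well defined and associative, passes to the associated stack, and carries the structure over to it. Aldrovandi and Noohi \cite{AN} build on this change of coefficients to treat weak morphisms. Another route goes through the homotopical theory of Breen \cite{Br}; to reach $(A,\Pi)$-gerbes it needs their equivalence with torsors under a gr-stack \cite[\S5]{AN}. The cocycle treatments in \cite{Bor,Noo} concern the cohomology of a group.

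Our method is to find $G'$ inside a stack which is there from the start. If $G'$ existed, each of its objects would be described by the sheaves of arrows reaching it from the objects of $G$. Such systems of sheaves, which we call twisted torsors, make sense without $G'$. They form a stack because sheaves glue, and their arrows are composed as maps. An arrow is determined by its value on one element, and this reduces the main verifications to evaluations. The gerbe $G'$ is a full substack of this stack, and its uniqueness is a Yoneda argument. No splitting, new composition law, associated stack or cocycle is needed.

The ingredients have a history. Describing an object $y$ of a gerbe by $\Isom(x,y)$ goes back to Giraud, who also studies gerbes of morphisms between gerbes \cite[III, \S2; IV, \S2.3]{Gir}. For abelian coefficients, the description of $G'$ by torsors on $G$ is folklore, and is related to twisted sheaves \cite{Lie} and to modules over bundle gerbes \cite{ACJ}. The pairs $(P,\tau)$ below are a variant of Deligne's torsors with a trivialization \cite[2.4.3]{Del}, which are also used in \cite{Br,AN}. What we contribute is the resulting proof of (1) for arbitrary crossed groups. For (2) we keep the gerbes of liftings of Giraud and Debremaeker, and condense the argument into one formula for the fibres of a map.

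Section~\ref{s1} contains the preliminaries and Section~\ref{s2} the definition of $(A,\Pi)$-gerbes. The functoriality theorem is proved in Section~\ref{s3}, and exactness and naturality in Section~\ref{s4}. For completeness, Section~\ref{s5} recovers the comparison with Giraud's $H^2$. No result of \cite{Deb} is assumed. We use the gluing of sheaves, the extension of the structural group of a torsor and, in degrees $0$ and $1$ only, the classical six-term sequence.

Throughout, $E$ is a site, and stacks are stacks in groupoids on $E$. The fibre of $G$ over $S$ is $G_S$, and the restriction of $G$ to $E/S$ is $G^S$. Formulas are written for local sections and for arrows in a fibre. Every family indexed by the objects of a stack is required to be compatible with restriction. Torsors are right torsors unless otherwise stated. The stack of $A$-torsors is $\TORS(A)$; its sections are the $A$-torsors on $E$.

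\section{Torsors and gerbes on a site}\label{s1}

\subsection{Twisting a crossed group}

A \emph{sheaf of crossed groups} $\Phi=(A,\Pi)$ is a morphism of sheaves of groups $\rho\colon A\to\Pi$, together with a left action of $\Pi$ on the group $A$, such that
\[
\rho(g\cdot a)=g\rho(a)g^{-1},\qquad \rho(a)\cdot b=aba^{-1}.
\]
A morphism $u=(f,\varphi)\colon(A,\Pi)\to(A',\Pi')$ is a pair of homomorphisms with $\rho'f=\varphi\rho$ and $f(g\cdot a)=\varphi(g)\cdot f(a)$.

For a $\Pi$-torsor $T$ put $A_T=T\wedge^{\Pi}A$, so that $[tg,a]=[t,g\cdot a]$. This is a sheaf of groups, and each $t\in T$ gives an isomorphism $a\mapsto[t,a]$ of $A$ with it. An element $v=[t,a]$ acts on $T$ by $v(t)=t\rho(a)$. By the first axiom this is an action by automorphisms of the torsor. We write $v$ also for the automorphism, although the action need not be faithful.

Let $u$ be as above and let $T'$ be a $\Pi'$-torsor. A \emph{$\varphi$-map} is a map $\iota\colon T\to T'$ with $\iota(tg)=\iota(t)\varphi(g)$. It induces the homomorphism
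\[
\iota_*\colon A_T\to A'_{T'},\qquad [t,a]\mapsto[\iota t,fa],
\]
and $(\iota'\iota)_*=\iota'_*\iota_*$. For an isomorphism of $\Pi$-torsors this notation refers to $u=\id$. For $v,w\in A_T$ we have
\begin{equation}\label{tw}
\iota\circ v=\iota_*(v)\circ\iota,\qquad v_*(w)=vwv^{-1}.
\end{equation}
Indeed, $\iota(t\rho(a))=\iota(t)\rho'(fa)$ and $[t\rho(a),b]=[t,aba^{-1}]$.

\subsection{Two lemmas on gerbes}

A \emph{gerbe} is a stack which has objects locally and in which any two objects of a fibre are locally isomorphic. The following facts are classical.

\begin{lemma}\label{equiv}
A morphism of gerbes $\lambda\colon G\to H$ which induces isomorphisms on the sheaves of automorphisms is an equivalence.
\end{lemma}

\begin{proof}
The map $\Isom(x,x')\to\Isom(\lambda x,\lambda x')$ is a map of torsors over an isomorphism of groups. Hence $\lambda$ is fully faithful. An object $y$ of $H$ is locally isomorphic to objects $\lambda x$. By full faithfulness these $x$ inherit a descent datum, and they glue to an object whose image is isomorphic to $y$.
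\end{proof}

\begin{lemma}\label{const}
Let $\lambda\colon G\to H$ be a morphism of gerbes which sends every automorphism to an identity. Then there are a section $s$ of $H$ and isomorphisms $\eta_x\colon\lambda x\to s(S)$, natural in $x\in G_S$.
\end{lemma}

\begin{proof}
Let $Z_S$ be the groupoid of pairs $(y,\eta)$, where $y\in H_S$ and $\eta$ is an isomorphism from $\lambda|G^S$ to the constant morphism with value $y$. Since $H$ is a stack, so is $Z$.

Parallel arrows of $G$ have the same image under $\lambda$. Hence the images of the local isomorphisms $x'\to x$ glue to an isomorphism $c_{x,x'}\colon\lambda x'\to\lambda x$, natural in $x'$. Each $x\in G_S$ thus gives an object $(\lambda x,c_{x,-})$ of $Z_S$. This object has exactly one arrow to any $(y,\eta)$, namely $\eta_x$. So $Z$ is a gerbe with trivial automorphisms. By Lemma~\ref{equiv} the projection $Z\to E$ is an equivalence, and a section of $Z$ is a pair $(s,\eta)$ as required.
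\end{proof}

\section{$(A,\Pi)$-gerbes and their morphisms}\label{s2}

\begin{definition}\label{def}
A \emph{$\Phi$-structure} on a stack $G$ consists of a morphism $\mu\colon G\to\TORS(\Pi)$ and isomorphisms of sheaves of groups $j\colon A_{\mu x}\to\Aut(x)$ such that
\begin{equation}\label{str}
m\circ j(v)=j(\mu(m)_*v)\circ m,\qquad \mu(j(v))=v
\end{equation}
for all $m\colon x\to x'$ and $v\in A_{\mu x}$. A \emph{$\Phi$-gerbe} is a gerbe with a $\Phi$-structure. We use the letters $\mu,j$ for all such structures.

Let $u=(f,\varphi)\colon\Phi\to\Phi'$, and let $H$ have a $\Phi'$-structure. A \emph{$u$-morphism} is a morphism $\lambda\colon G\to H$ together with $\varphi$-maps $\iota_x\colon\mu x\to\mu\lambda x$ such that
\begin{equation}\label{mor}
\iota_{x'}\circ\mu(m)=\mu(\lambda m)\circ\iota_x,\qquad \lambda(j(v))=j(\iota_{x*}v).
\end{equation}
An $\id_\Phi$-morphism of $\Phi$-gerbes is called a \emph{$\Phi$-equivalence}.
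\end{definition}

\begin{remark}
These are the notions of \cite[\S3.2]{Deb}, where our $j$ is called $j^{-1}$. The formulas \eqref{str} are the naturality of $j$ and the condition $\mu(j[t,a])(t)=t\rho(a)$ imposed there. A $\varphi$-map $\iota_x$ is the same thing as an isomorphism $i_x\colon\mu x\wedge^\Pi\Pi'\to\mu\lambda x$, and $\iota_{x*}$ is the map called $\omega_x$ there.
\end{remark}

\begin{lemma}\label{comp}
A $u$-morphism followed by a $u'$-morphism is a $u'u$-morphism. A $\Phi$-equivalence has a quasi-inverse, which is again a $\Phi$-equivalence.
\end{lemma}

\begin{proof}
For the first assertion use the maps $\iota'_{\lambda x}\circ\iota_x$. A $\Phi$-equivalence $(\lambda,\iota)$ is an equivalence by Lemma~\ref{equiv}, because each $\iota_{x*}$ is bijective. Choose a quasi-inverse $\varepsilon$ and natural isomorphisms $\eta_y\colon y\to\lambda\varepsilon y$. The maps $\kappa_y=\iota_{\varepsilon y}^{-1}\circ\mu(\eta_y)$ are natural in $y$, and
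\[
\lambda\varepsilon(j(v))=\eta_y\,j(v)\,\eta_y^{-1}=j(\mu(\eta_y)_*v)=\lambda(j(\kappa_{y*}v)).
\]
As $\lambda$ is faithful, $(\varepsilon,\kappa)$ satisfies \eqref{mor}.
\end{proof}

\begin{example}\label{tors}
The gerbe $\TORS(A)$ is a $\Phi$-gerbe. Put $\mu Q=Q\wedge^A\Pi$, and write $\bar q=[q,1]$ for $q\in Q$, so that $\overline{qa}=\bar q\rho(a)$. Let $j[\bar q,a]$ be the automorphism of $Q$ taking $q$ to $qa$. This does not depend on $q$, because $[\overline{qb},a]=[\bar q,bab^{-1}]$. It defines an isomorphism, because $q$ identifies both groups with $A$. The two formulas \eqref{str} follow by evaluation at $q$ and at $\bar q$.

The functor $f_*\colon Q\mapsto Q\wedge^AA'$ is a $u$-morphism $\TORS(A)\to\TORS(A')$. Indeed, let $q'$ be the image of $q$ in $f_*Q$. Since $\varphi\rho=\rho'f$, there is a natural $\varphi$-map $\iota_Q$ with $\iota_Q(\bar q)=\overline{q'}$. Both $f_*(j[\bar q,a])$ and $j[\overline{q'},fa]$ take $q'$ to $q'f(a)$.
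\end{example}

\section{The functoriality theorem}\label{s3}

Fix a morphism $u=(f,\varphi)\colon\Phi\to\Phi'$ and a $\Phi$-gerbe $G$.

\subsection{The stack $M$ of twisted torsors}

\begin{definition}
A \emph{twisted torsor} over $S$ is a triple $y=(T,P,\tau)$ of the following kind.
\begin{enumerate}
\item[(i)] $T$ is a $\Pi'$-torsor on $E/S$.
\item[(ii)] $P$ is a morphism from $G^S$ to the stack of \emph{left} $A'_T$-torsors on $E/S$. For $p\in P(z)$ and $n\colon z'\to z$ we write $pn=P(n)^{-1}(p)\in P(z')$.
\item[(iii)] $\tau$ assigns to each $p\in P(z)$ a $\varphi$-map $\tau(p)\colon\mu z\to T$, compatibly with restriction, and
\begin{equation}\label{obj}
\tau(vpn)=v\circ\tau(p)\circ\mu(n)\qquad(v\in A'_T).
\end{equation}
\end{enumerate}
An \emph{arrow} $\sigma\colon(T,P,\tau)\to(T_1,P_1,\tau_1)$ consists of an isomorphism of torsors $T\to T_1$ and maps of sheaves $P(z)\to P_1(z)$, all written $\sigma$, such that
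\begin{equation}\label{arr}
\sigma(vpn)=\sigma_*(v)\,\sigma(p)\,n,\qquad \tau_1(\sigma p)=\sigma\circ\tau(p).
\end{equation}
\end{definition}

One should think of $P(z)$ as the sheaf of arrows from $z$ to $y$, and of $\tau(p)$ as the effect of the arrow $p$ on torsors.

Arrows are composed as maps. They are invertible, being maps of torsors over isomorphisms of groups. With the evident restrictions, the twisted torsors form a stack $M$. Indeed, given a descent datum on a covering sieve of $S$, first glue $T$. Then, for each $z$ over $S'\to S$, glue the sheaf $P(z)$ along the inverse image of the sieve on $S'$. The operations, the maps $\tau$ and the arrows are maps of sheaves, so they glue uniquely, and all the conditions imposed on them are local.

For $y=(T,P,\tau)$ put $\mu y=T$. For $w\in A'_T$ let $j(w)$ be the action of $w$ on $T$ and on all the $P(z)$.

\begin{lemma}\label{rigid}
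\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $y=(T,P,\tau)\in M_S$ and $z\in G_S$, and let $p$ be a section of $P(z)$ over $S$. An arrow $\sigma\colon y\to y_1$ is determined by $\sigma(p)$.
\item[\rm(ii)] The pair $(\mu,j)$ is a $\Phi'$-structure on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The second formula of \eqref{arr} determines $\sigma$ on the image of $\tau(p)$, hence on the torsor $T$. Since $G$ is a gerbe, every section of every $P(z')$ is locally of the form $vpn$. The first formula determines $\sigma$ on these.

(ii) By \eqref{tw} and \eqref{obj} we have
\[
w(vpn)=w_*(v)\,(wp)\,n,\qquad \tau(wp)=w\circ\tau(p).
\]
So $j(w)$ is an arrow, and $j$ is a homomorphism $A'_T\to\Aut(y)$. The equality $\sigma\circ j(w)=j(\sigma_*w)\circ\sigma$ holds on $T$ by \eqref{tw} and on $P$ by \eqref{arr}, and $\mu(j(w))=w$ by definition.

The bijectivity of $j$ is a local question, so we may choose $z$ and $p$ as in (i). Consider
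\[
A'_T\xrightarrow{\ j\ }\Aut(y)\xrightarrow{\ \sigma\mapsto\sigma(p)\ }P(z).
\]
The composite is bijective because $P(z)$ is a torsor, and the second map is injective by (i). Hence $j$ is bijective.
\end{proof}

\subsection{The $\Phi'$-gerbe $G'$}

Let $x\in G_S$. Put $T_x=\mu x\wedge^\Pi\Pi'$, and let $\iota_x\colon\mu x\to T_x$ be the canonical $\varphi$-map. Through $j$, the sheaf $\Isom(z,x)$ is a left $A_{\mu x}$-torsor. Extend its structural group along $\iota_{x*}$:
\begin{equation}\label{rel}
P_x(z)=A'_{T_x}\wedge^{A_{\mu x}}\Isom(z,x),\qquad [v,j(w)n]=[v\,\iota_{x*}(w),n].
\end{equation}
Arrows of $G$ act on the right by composition. With $e_x=[1,\id_x]\in P_x(x)$ we have $[v,n]=ve_xn$. Set
\[
\tau_x[v,n]=v\circ\iota_x\circ\mu(n).
\]
This respects \eqref{rel}, because $\iota_x\circ\mu(j(w))=\iota_x\circ w=\iota_{x*}(w)\circ\iota_x$. Thus $\lambda x=(T_x,P_x,\tau_x)$ is a twisted torsor.

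An arrow $m\colon x\to x'$ gives an arrow $\lambda m$ by transport of structure. It is $\tilde m=\mu(m)\wedge\Pi'$ on $T_x$, and $[v,n]\mapsto[\tilde m_*v,mn]$ on $P_x$. Since $\tilde m\circ\iota_x=\iota_{x'}\circ\mu(m)$, it respects \eqref{rel} by \eqref{str}, and it satisfies \eqref{arr} by \eqref{tw}. We obtain a morphism of stacks $\lambda\colon G\to M$.

Let $G'$ be the full substack of $M$ formed by the objects which are locally isomorphic to objects $\lambda x$. It is a gerbe because $G$ is one. By Lemma~\ref{rigid}(ii) it is a $\Phi'$-gerbe.

\begin{theorem}[The functoriality theorem]\label{funct}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $(\lambda,\iota)\colon G\to G'$ is a $u$-morphism.
\item[\rm(ii)] For every $u$-morphism $(\gamma,\kappa)$ from $G$ to a $\Phi'$-gerbe $H$ there is a $\Phi'$-equivalence $\delta\colon H\to G'$ with $\delta\gamma\simeq\lambda$.
\item[\rm(iii)] For any two $u$-morphisms $\gamma_1\colon G\to H_1$ and $\gamma_2\colon G\to H_2$ to $\Phi'$-gerbes there is a $\Phi'$-equivalence $\delta\colon H_1\to H_2$ with $\delta\gamma_1\simeq\gamma_2$.
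\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first formula of \eqref{mor} was noted above. The second follows from Lemma~\ref{rigid}(i), since
\[
\lambda(j(w))(e_x)=[1,j(w)]=\iota_{x*}(w)\,e_x.
\]

(ii) For $y\in H_S$ define $\delta y=(T,P,\tau)$ by
\[
T=\mu y,\qquad P(z)=\Isom(\gamma z,y),\qquad vpn=j(v)\circ p\circ\gamma(n),\qquad \tau(p)=\mu(p)\circ\kappa_z.
\]
Each $P(z)$ is a torsor because $H$ is a $\Phi'$-gerbe. Formula \eqref{obj} follows from $\mu(j(v))=v$ and the naturality of $\kappa$. For $m\colon y\to y_1$ let $\delta m$ be $\mu(m)$ on $T$ and $p\mapsto m\circ p$ on $P$. This is an arrow by \eqref{str}. By construction $\mu\delta=\mu$ and $\delta(j(v))=j(v)$. So $\delta\colon H\to M$ is an $\id_{\Phi'}$-morphism.

We define $\theta=\theta_x\colon\lambda x\to\delta\gamma x$. On $T_x$ it is the unique isomorphism of torsors with $\theta\circ\iota_x=\kappa_x$. On $P_x$ it is
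\[
\theta[v,n]=j(\theta_*v)\circ\gamma(n).
\]
This respects \eqref{rel}, because $\gamma(j(w))=j(\kappa_{x*}w)=j(\theta_*\iota_{x*}w)$. The first formula of \eqref{arr} holds by definition. The second holds because
\[
\tau(\theta[v,n])=\theta_*(v)\circ\kappa_x\circ\mu(n)=\theta\circ v\circ\iota_x\circ\mu(n)=\theta\circ\tau_x[v,n].
\]
For $m\colon x\to x'$, both $\theta_{x'}\circ\lambda m$ and $\delta\gamma m\circ\theta_x$ send $e_x$ to $\gamma m$. By Lemma~\ref{rigid}(i), $\theta$ is natural, so $\lambda\simeq\delta\gamma$.

Finally, every object of $H$ is locally isomorphic to objects $\gamma x$. Hence $\delta$ takes its values in $G'$, and it is a $\Phi'$-equivalence $H\to G'$.

(iii) Apply (ii) to $\gamma_1$ and $\gamma_2$, and use Lemma~\ref{comp}.
\end{proof}

\section{2-cohomology}\label{s4}

\subsection{The functor $H^2$}

For $i=0,1$ one puts $H^i(\Phi)=H^i(E;A)$. The set $H^2(\Phi)$ consists of the classes of $\Phi$-gerbes under $\Phi$-equivalence, which is an equivalence relation by Lemma~\ref{comp}. The class of a gerbe with a section is called \emph{neutral}; all gerbes in such a class have sections. The class of $\TORS(A)$ is the \emph{unit}.

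\begin{corollary}\label{H2}
For each $u\colon\Phi\to\Phi'$ there is a map $u^{(2)}\colon H^2(\Phi)\to H^2(\Phi')$ such that
\begin{equation}\label{char}
u^{(2)}[G]=[H]\iff\text{there is a $u$-morphism }G\to H.
\end{equation}
These maps make $H^2$ a functor, and they preserve the unit and the neutral classes.
\end{corollary}

\begin{proof}
By Lemma~\ref{comp}, the right side of \eqref{char} depends only on the two classes. By Theorem~\ref{funct}, for each $[G]$ it holds for exactly one $[H]$. Clearly $\id^{(2)}=\id$, and Lemma~\ref{comp} gives $(u'u)^{(2)}=u'^{(2)}u^{(2)}$. The unit is preserved by Example~\ref{tors}, and a morphism of gerbes takes sections to sections.
\end{proof}

\subsection{Exactness}

As in \cite[\S4.2]{Deb}, a sequence
\begin{equation}\label{ses}
\Phi=(A,\Pi)\xrightarrow{\ u=(f,\varphi)\ }\Phi'=(A',\Pi')\xrightarrow{\ u'=(h,\psi)\ }\Phi''=(A'',\Pi'')
\end{equation}
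is \emph{short exact} if $1\to A\to A'\to A''\to1$ is exact, $\varphi$ is an isomorphism and $\psi$ is an epimorphism. We identify $\Pi'$ with $\Pi$ and $A$ with the kernel of $h$. Then $A_T\subset A'_T$ for every $\Pi$-torsor $T$.

Let $\gamma\colon F\to H$ be a $u'$-morphism of gerbes and let $s$ be a section of $H$. The stack $K(s)$ of \emph{liftings} of $s$ has as objects over $S$ the pairs $(z,m)$ with $z\in F_S$ and $m\colon\gamma z\to s(S)$. Its arrows $(z,m)\to(z',m')$ are the $n\colon z\to z'$ with $m'\circ\gamma(n)=m$.

\begin{proposition}\label{fibre}
Put $\mu(z,m)=\mu z$, and restrict the isomorphism $j$ of $F$ to $A_{\mu z}$. Then $K(s)$ is a $\Phi$-gerbe, and
\begin{equation}\label{fib}
\bigl(u^{(2)}\bigr)^{-1}[F]=\{\,[K(s)] : s\text{ a section of }H\,\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mor}, a local section of $\mu z$ and its image in $\mu\gamma z$ identify $\Aut(z)\to\Aut(\gamma z)$ with $h$. This map is therefore an epimorphism with kernel $j(A_{\mu z})$. It follows that $\Isom(z,z')\to\Isom(\gamma z,\gamma z')$ is an epimorphism. Lifting $m'^{-1}m$, we see that any two objects $(z,m)$ and $(z',m')$ are locally isomorphic. Objects exist locally because $F$ and $H$ are gerbes. Moreover $\Aut(z,m)$ is the kernel $j(A_{\mu z})$, and \eqref{str} is inherited from $F$. So $K(s)$ is a $\Phi$-gerbe. Its projection to $F$, with $\iota=\id$, is a $u$-morphism, whence $u^{(2)}[K(s)]=[F]$.

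Conversely, let $(\lambda,\iota)\colon G\to F$ be a $u$-morphism. As $hf$ is trivial, $\gamma\lambda$ sends every automorphism to an identity. Lemma~\ref{const} gives a section $s$ of $H$ and natural isomorphisms $\eta_x\colon\gamma\lambda x\to s(S)$. Then $x\mapsto(\lambda x,\eta_x)$, with the same maps $\iota_x$, satisfies \eqref{mor} for $\id_\Phi$. Hence $[G]=[K(s)]$.
\end{proof}

Take for $\gamma$ the morphism $h_*\colon\TORS(A')\to\TORS(A'')$ of Example~\ref{tors}. Each $A''$-torsor $Q''$ on $E$ then gives a $\Phi$-gerbe $K(Q'')$, and isomorphic torsors give isomorphic $\Phi$-gerbes. The \emph{second coboundary} is the map
\[
d\colon H^1(\Phi'')\to H^2(\Phi),\qquad [Q'']\mapsto[K(Q'')].
\]
It continues the classical sequence of pointed sets
\[
1\to H^0(\Phi)\to H^0(\Phi')\to H^0(\Phi'')\to H^1(\Phi)\to H^1(\Phi')\to H^1(\Phi''),
\]
which is exact and depends naturally on the extension $1\to A\to A'\to A''\to1$ \cite[III, \S3]{Gir}.

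\begin{theorem}\label{exact}
For every short exact sequence \eqref{ses}, the sequence
\[
H^1(\Phi')\to H^1(\Phi'')\xrightarrow{\ d\ }H^2(\Phi)\xrightarrow{\ u^{(2)}\ }H^2(\Phi')\xrightarrow{\ u'^{(2)}\ }H^2(\Phi'')
\]
has the following exactness properties.
\begin{enumerate}
\item[\rm(i)] A class in $H^1(\Phi'')$ comes from $H^1(\Phi')$ if and only if its image under $d$ is neutral.
\item[\rm(ii)] A class in $H^2(\Phi)$ comes from $H^1(\Phi'')$ if and only if its image under $u^{(2)}$ is the unit.
\item[\rm(iii)] A class in $H^2(\Phi')$ comes from $H^2(\Phi)$ if and only if its image under $u'^{(2)}$ is neutral.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A section of $K(Q'')$ is an $A'$-torsor $Q'$ on $E$ with an isomorphism $h_*Q'\to Q''$.

(ii) This is \eqref{fib} for $\gamma=h_*$.

(iii) Given a $\Phi'$-gerbe $F$, Theorem~\ref{funct} provides a $u'$-morphism $F\to H$, and $u'^{(2)}[F]=[H]$. By \eqref{fib}, the fibre of $u^{(2)}$ over $[F]$ is nonempty exactly when $H$ has a section.
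\end{proof}

\subsection{Naturality}

\begin{theorem}
Let $(r,r',r'')$ be a morphism from \eqref{ses} to a short exact sequence $\Phi_1\to\Phi_1'\to\Phi_1''$. The induced maps commute with all maps of the two cohomology sequences.
\end{theorem}

\begin{proof}
In view of Corollary~\ref{H2} and of the classical case, only $d$ remains. Let $k,k',k''$ be the components of $r,r',r''$ on $A,A',A''$, and let $h_1\colon A_1'\to A_1''$ be the map in the second sequence. Since $h_1k'=k''h$, there is a canonical isomorphism $h_{1*}k'_*\simeq k''_*h_*$. It gives a morphism
\[
K(Q'')\to K(k''_*Q''),\qquad (Q',m)\mapsto(k'_*Q',\,k''_*m).
\]
The structures of these gerbes are restrictions of those of $\TORS(A')$ and $\TORS(A_1')$. By Example~\ref{tors}, $k'_*$ is an $r'$-morphism, and $r'$ restricts to $r$. So the displayed morphism is an $r$-morphism. By \eqref{char}, $r^{(2)}d[Q'']=d[k''_*Q'']$.
\end{proof}

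\section{Comparison with Giraud's $H^2$}\label{s5}

Let $A$ be a sheaf of groups and $\Int(A)$ its sheaf of inner automorphisms. An isomorphism of bands $\lien(A)\to\lien(B)$ is a section of $\Isom(A,B)/\Int(A)$, or equivalently an $\Int(A)$-subtorsor of $\Isom(A,B)$ \cite[IV, \S1.1]{Gir}. A $\lien(A)$-gerbe is therefore a gerbe with subtorsors $L(x)\subset\Isom(A,\Aut(x))$ such that $\inn(m)\circ L(x)=L(x')$ for all $m\colon x\to x'$. Giraud's set $H^2_g(A)$ classifies these gerbes up to morphisms $\lambda$ with $\lambda\circ L(x)=L(\lambda x)$. The next proof is that of \cite[Ch.~5]{Deb} in the present notation.

\begin{theorem}
There is a canonical bijection $H^2_g(A)\to H^2(A,\Int(A))$.
\end{theorem}

\begin{proof}
Given $L$, put $\mu x=L(x)$, $\mu(m)(t)=\inn(m)\circ t$ and $j[t,a]=t(a)$. The first formula of \eqref{str} holds by definition, and the second is the identity $\inn(t(a))\circ t=t\circ\inn(a)$. For two structures of this kind, \eqref{mor} says exactly that $\iota_x(t)=\lambda\circ t$. So the two notions of equivalence agree, and we have an injection $H^2_g(A)\to H^2(A,\Int(A))$.

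For any $(A,\Int(A))$-gerbe, $t\mapsto j[t,-]$ is an equivariant map $\mu x\to\Isom(A,\Aut(x))$, natural in $x$ by \eqref{str}. Since $\Int(A)$ acts freely on the target, this map identifies $\mu x$ with a subtorsor $L(x)$, and it turns $j$ into evaluation. This proves surjectivity.
\end{proof}

\subsection*{Final remarks}

\begin{enumerate}
\item The stack $M$ and its $\Phi'$-structure involve neither $f$ nor the isomorphisms $j$ of $G$. These data serve only to define $\lambda$, and so to select the subgerbe $G'$. This is why no compatibility between them and the composition of arrows has to be proved.
\item The hypothesis that $\psi$ is an epimorphism was not used in Section~\ref{s4}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AN} E.~Aldrovandi and B.~Noohi, \emph{Butterflies II: torsors for 2-group stacks}, Adv. Math. \textbf{225} (2010), 922--976; arXiv:0909.3350.

\bibitem{ACJ} P.~Aschieri, L.~Cantini and B.~Jur\v{c}o, \emph{Nonabelian bundle gerbes, their differential geometry and gauge theory}, Comm. Math. Phys. \textbf{254} (2005), 367--400; arXiv:hep-th/0312154.

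\bibitem{Bor} M.~Borovoi, \emph{Non-abelian hypercohomology of a group with coefficients in a crossed module, and Galois cohomology}, preprint, 1991--1992; arXiv:2606.07768.

\bibitem{Br} L.~Breen, \emph{Bitorseurs et cohomologie non ab\'elienne}, in: The Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 401--476.

\bibitem{Deb} R.~Debremaeker, \emph{Cohomology with values in a sheaf of crossed groups over a site}, arXiv:1702.02128.

\bibitem{Ded} P.~Dedecker, \emph{Sur la cohomologie non ab\'elienne I}, Canad. J. Math. \textbf{12} (1960), 231--251.

\bibitem{Del} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part~2, Amer. Math. Soc., 1979, 247--289.

\bibitem{Gir} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. \textbf{179}, Springer, 1971.

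\bibitem{Lie} M.~Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J. \textbf{138} (2007), 23--118.

\bibitem{Noo} B.~Noohi, \emph{Group cohomology with coefficients in a crossed-module}, arXiv:0902.0161.

\end{thebibliography}

\end{document}
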